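\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Gm}{\bG_{\mathrm{m}}}
\newcommand{\Ga}{\bG_{\mathrm{a}}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\oH}{H}
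\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Wt}{Wt}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Effective morphisms and torus quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an adequate moduli space morphism is effective, in the sense of Di Lorenzo and Inchiostro, exactly when it is Nisnevich locally the quotient of a separated stack by a split torus. This holds in every characteristic and for arbitrary singularities. We show that the global presentation asserted by these authors for smooth stacks can fail, and we give necessary and sufficient conditions for it to exist.
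\end{abstract}
\maketitle

\section{Introduction}

A presentation of an algebraic stack as a quotient turns questions about the stack into questions of equivariant geometry, and these are simplest when the group is a torus. One would therefore like to recognize quotients by tori without having to exhibit a presentation.

For this purpose Di Lorenzo and Inchiostro \cite{DLI} introduced \emph{effective} morphisms, defined by a lifting property over discrete valuation rings (Definition \ref{def effective}). Their main theorem concerns a smooth stack $\cX$ with a separated good moduli space $\pi:\cX\to X$, over a field of characteristic 0 containing all roots of unity. It states that $\pi$ is effective if and only if $\cX$ is the quotient of a separated Deligne--Mumford stack by a split torus \cite[Theorem 1.1]{DLI}. They also ask which singularities of $\cX$ can be allowed \cite[Remark 5.11]{DLI}.

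In this paper we determine what effectivity means with none of these hypotheses. Let $X$ be a noetherian algebraic space, and let $\pi:\cX\to X$ be an adequate moduli space morphism, of finite type and with affine diagonal. We call $\cX$ a \emph{torus quotient} if $\cX\cong[\cY/\Gm^n]$ with $\cY$ separated over $X$. Such a stack $\cY$ has finite stabilizers, so in characteristic 0 it is Deligne--Mumford. Our main result is the following.

\begin{theorem}[Propositions \ref{prop local implies effective}, \ref{prop stabilizers} and \ref{prop local presentation}]\label{thm local}
The following are equivalent:
\begin{enumerate}
\item $\pi$ is effective;
\item $\pi$ satisfies the lifting property of Definition \ref{def effective} when $\cT=\spec(R)$;
\item for every perfect field $L$ and every $\xi\in\cX(L)$, the group $\Aut(\xi)^0_\red$ is a split torus;
\item every point of $X$ has a Nisnevich neighborhood over which $\cX$ is a torus quotient.
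\end{enumerate}
\end{theorem}

Here $\cX$ may be non-reduced, of mixed characteristic, and with stabilizers that are neither smooth nor linearly reductive, and $X$ need not be separated. The presentation in (4) is only local, and this cannot be improved.

\begin{theorem}[Theorem \ref{thm examples} and Corollary \ref{cor curves}]\label{thm counter}
Let $k$ be a field of characteristic different from $2$, and let $d\ge2$. There is a smooth stack over $k$ with an effective good moduli space morphism to $\Gm\times\bA^{d-1}$ which is not the quotient of a Deligne--Mumford stack by a split torus. On the other hand, if $\cX$ is regular, $\pi$ is effective and $\dim X\le1$, then $\cX$ is a torus quotient.
\end{theorem}

Thus one implication of \cite[Theorem 1.1]{DLI} is false as stated; we locate the faulty step in Remark \ref{rem gap}. Two conditions are missing. The first is again valuative. When $\pi$ is effective, a DVR specializing a point $x$ of $\cX$ to a point $y$ carries cocharacters of the stabilizer of $x$ to cocharacters of the stabilizer of $y$. We say that $\pi$ has \emph{no monodromy} if this map does not depend on the DVR. The second condition involves only the singularities of $X$.

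\begin{theorem}[Theorem \ref{thm regular}]\label{thm global}
Assume that $\cX$ is regular. Then $\cX$ is a torus quotient if and only if
\begin{enumerate}
\item[(i)] $\pi$ is effective,
\item[(ii)] $\pi$ has no monodromy, and
\item[(iii)] for every open $U\subseteq X$, every class in $\oH^2(U,\Gm)$ is Zariski locally torsion.
\end{enumerate}
\end{theorem}

If $X$ is a scheme, (iii) says that the groups $\oH^2(\spec(\cO_{X,p}),\Gm)$ are torsion. Neither (ii) nor (iii) can be dropped, and (iii) cannot be tested by pulling $\cX$ back to DVRs (Remark \ref{rem independent}). We deduce this result from Theorem \ref{thm obstruction}, which identifies the obstruction to a global presentation for arbitrary $\cX$.

Over the complex numbers there is also a topological criterion, which needs no moduli space.

\begin{theorem}[Section \ref{sec topological}]\label{thm top}
Let $\cX$ be an algebraic stack of finite type over $\bC$, with affine diagonal and rational singularities. Then $\cX$ is the quotient of a Deligne--Mumford stack by a torus if and only if, for every $x\in\cX(\bC)$, the group $\Aut(x)^0$ is a torus and the restriction
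\[\oH^2(\cX,\bQ)\longrightarrow\oH^2(\cB\Aut(x)^0,\bQ)\]
is surjective.
\end{theorem}

This fails for simple elliptic singularities (Example \ref{ex elliptic}). Finally, effectivity alone does give a global presentation when $X$ is a scheme, provided that we enlarge the group.

\begin{theorem}[Section \ref{ssec GLn}]\label{thm GLn}
Let $\cX$ be smooth and of finite type over a field of characteristic $0$, and let $X$ be a separated scheme. If $\pi$ is effective, then $\cX$ is the quotient of a separated Deligne--Mumford stack by $\GL_n$.
\end{theorem}

We do not know whether Theorem \ref{thm GLn} holds when $X$ is an algebraic space.

Our proofs do not rely on the results of \cite{DLI}, but Propositions \ref{prop local implies effective} and \ref{prop stabilizers} reuse two of its computations. Nisnevich local presentations by linearly reductive groups are constructed in \cite{AHR, AHHR}, and the local structure theorem of \cite{AHHR} is the main input for Theorem \ref{thm local}. Two classical examples also illustrate the failure of global presentations: the non-isotrivial torus over a nodal curve \cite[Exp.~X, 1.6]{SGA3}, and Mumford's non-torsion gerbe \cite[1.11.b]{Gro}. Both give singular stacks. Our examples show that the same two phenomena occur for smooth stacks.

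The plan of the paper is the following. Section \ref{sec effective} rewrites effectivity in terms of descent data, and shows that local torus quotients are effective. In Section \ref{sec local} we complete the proof of Theorem \ref{thm local}, and in Section \ref{sec examples} we construct the counterexamples. Global presentations are studied in Section \ref{sec global}, and the topological criterion in Section \ref{sec topological}.

\subsection{Conventions}
Except in Section \ref{sec topological}, the morphism $\pi:\cX\to X$ is as in Theorem \ref{thm local}. Good moduli spaces are adequate, and the two notions agree in characteristic 0. We write $\cX_U:=\cX\times_XU$, and $A_\bQ:=A\otimes\bQ$ for an abelian group $A$. A \emph{Nisnevich neighborhood} of $p\in X$ is an \'etale morphism $(X',p')\to(X,p)$ with $X'$ affine and $\kappa(p')=\kappa(p)$; every point has one. Cohomology of $\Gm$ is \'etale cohomology, and DM stands for Deligne--Mumford. We use the following facts from \cite[5.2.9, 5.2.11, 5.3.1, 6.3.3, 8.3.2]{Alp}.
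\begin{enumerate}
\item[(A1)] The morphism $\pi$ is surjective and universally closed, and it remains an adequate moduli space after flat base change. Each fiber has a unique closed point, to which all its points specialize.
\item[(A2)] If $\cY\to\cX$ is affine (resp.\ finite), then $\cY$ has an adequate moduli space, which is affine (resp.\ finite) over $X$.
\item[(A3)] If $\cX$ has finite stabilizers, then $\pi$ is separated.
\end{enumerate}

\section{Effective morphisms}\label{sec effective}

In this section we recall the definition of effective morphisms, and we prove the implication (4)$\Rightarrow$(1) of Theorem \ref{thm local}.

\subsection{Effectivity and descent data}
Let $R\subseteq R'$ be an \'etale extension of DVRs, with fraction fields $K\subseteq K'$, and let $\cT\to\spec(R)$ be a separated DM gerbe. Put $\cT':=\cT_{R'}$ and $\cT'':=\cT'\times_\cT\cT'$, with projections $p_1,p_2$. Let $\cP$ be the pushout of $\cT_K\leftarrow\cT'_K\to\cT'$, which exists by \cite{Ryd}.

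\begin{defn}[{\cite[Definition 2.3]{DLI}}]\label{def effective}
The morphism $\pi$ is \emph{effective} if, for all such data and every morphism $\cT\to X$, every $X$-morphism $\cP\to\cX$ factors through an $X$-morphism $\cT\to\cX$.
\end{defn}

An $X$-morphism $\cP\to\cX$ is a triple $(u,g,\varphi)$, where $u:\cT_K\to\cX$ and $g:\cT'\to\cX$ are $X$-morphisms and $\varphi:g|_{\cT'_K}\to u|_{\cT'_K}$ is an isomorphism. Over $\cT''_K$ it gives a descent datum
\[\sigma:=(p_2^*\varphi)^{-1}\circ p_1^*\varphi:\ p_1^*g\longrightarrow p_2^*g.\]

\begin{lemma}\label{lem descent}
The triple $(u,g,\varphi)$ factors through $\cT$ if and only if $\sigma$ extends to $\cT''$. The latter condition is \'etale local on $\cT''$.
\end{lemma}
\begin{proof}
A factorization gives a descent datum on $g$ which extends $\sigma$. Conversely, $\Isom(p_1^*g,p_2^*g)$ is affine over $\cT''$, and the generic fiber of a flat $R$-stack is schematically dense. So an extension of $\sigma$ is unique, also after \'etale base change, and it satisfies the cocycle condition. Both claims follow by \'etale descent.
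\end{proof}

\subsection{Generating line bundles}
Following \cite[Definition 5.1]{DLI}, we say that line bundles $\cL_1,\dots,\cL_n$ are \emph{generating} at a point $x$ if the induced homomorphism from the stabilizer of $x$ to $\Gm^n$ has finite kernel. We say that they are generating if this holds at every point. The condition is open in $x$, since the fiber dimension of a group scheme of finite type is upper semicontinuous.

\begin{lemma}\label{lem generating}
If $\cY\to\cX$ is affine and of finite type, and $\cY$ has finite stabilizers, then $\cY\to X$ is separated. In particular, $\cX$ is a torus quotient if and only if it has generating line bundles $\cL_1,\dots,\cL_n$. In this case, for any two $X$-morphisms $a,b:\cZ\to\cX$, the morphism
\begin{equation}\label{eq isom}
\Isom(a,b)\longrightarrow\prod_i\Isom(a^*\cL_i,b^*\cL_i)
\end{equation}
is finite.
\end{lemma}
\begin{proof}
The first claim follows from (A2) and (A3). For the second, apply it to the $\Gm^n$-torsor $\cY\to\cX$ defined by the $\cL_i$, whose stabilizers are the kernels above. The diagonal of $\cY\to X$ is then affine and proper. Hence $\cX\to X\times\cB\Gm^n$ has finite diagonal, and \eqref{eq isom} is a base change of this diagonal.
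\end{proof}

\subsection{Local torus quotients are effective}
The first half of the next proof adapts \cite[Proposition 2.17 and Theorem 2.19]{DLI}.

\begin{prop}\label{prop local implies effective}
If every point of $X$ has a Nisnevich neighborhood over which $\cX$ is a torus quotient, then $\pi$ is effective.
\end{prop}
\begin{proof}
Fix a triple $(u,g,\varphi)$, and assume first that $\cX$ has generating line bundles $\cL_i$. The stacks $\cT_K$ and $\cT'$ are gerbes with finite inertia over local schemes, so their Picard groups are torsion. After replacing the $\cL_i$ by powers, we can trivialize $u^*\cL_i$ and $g^*\cL_i$. Then $\varphi$ acts on $\cL_i$ by some $c_i\in(K')^*$, and $\sigma$ acts by $p_1^*c_i/p_2^*c_i$. Write $c_i=t^{m_i}e_i$, where $t$ is a uniformizer of $R$ and $e_i\in(R')^*$. Then $p_1^*c_i/p_2^*c_i=p_1^*e_i/p_2^*e_i$ is a unit on $\cT''$. So the image of $\sigma$ under \eqref{eq isom} extends to $\cT''$. As \eqref{eq isom} is finite and $\cT''$ is normal, $\sigma$ extends too.

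In general, $\cT\to X$ factors through $\spec(R)$. Choose a Nisnevich neighborhood $X'$ of the image of the closed point such that $\cX_{X'}$ is a torus quotient. There is an \'etale extension of DVRs $R\subseteq R_1$, \emph{with the same residue field}, such that $\spec(R_1)\to X$ lifts to $X'$. The special fiber of $\spec(R'\otimes_RR_1)$ is a single point; let $R_1'$ be its local ring. Our triple pulls back to a triple for $R_1\subseteq R_1'$ with values in $\cX_{X'}$. By the first case, $\sigma$ extends after pulling back along the \'etale morphism
\[\cT\times_R\spec(R_1'\otimes_{R_1}R_1')\longrightarrow\cT''.\]
This morphism is an isomorphism on special fibers, so together with $\cT''_K$ it covers $\cT''$. We conclude by Lemma \ref{lem descent}.
\end{proof}

\section{From effective to the local presentation}\label{sec local}

In this section we prove the implications (2)$\Rightarrow$(3)$\Rightarrow$(4) of Theorem \ref{thm local}. As (1)$\Rightarrow$(2) is trivial, this completes its proof.

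\subsection{The stabilizers}
We test effectivity on the DVRs used in \cite[Section 4]{DLI} for reductive groups in characteristic 0.

\begin{prop}\label{prop stabilizers}
Assume condition \textup{(2)} of Theorem \ref{thm local}. If $L$ is a perfect field and $\xi\in\cX(L)$, then $H:=\Aut(\xi)^0_\red$ is a split torus.
\end{prop}
\begin{proof}
As $L$ is perfect, $H$ is a smooth connected affine group, and its formation commutes with extensions of $L$. Let $L'/L$ be a finite Galois extension with group $\Gamma$, and put $R=L[t]_{(t)}$ and $R'=L'[t]_{(t)}$. Every $h\in H(K')$ gives a triple $(\xi_K,\xi_{R'},h)$. Here $\cT''$ is a disjoint union of copies of $\spec(R')$ indexed by $\Gamma$. Since $H$ is closed in $\Aut(\xi)$, Lemma \ref{lem descent} gives
\begin{equation}\label{eq galois}
\gamma(h)^{-1}h\in H(R')\qquad\text{for all }\gamma\in\Gamma.
\end{equation}

Suppose that $H$ is not a torus. Then $H_{\overline L}$ contains a closed subgroup $\Ga$. Replace $L$ by the perfect closure of $\overline L(s)$, and choose $L'$, $a\in L'$ and $\gamma\in\Gamma$ with $\gamma(a)\ne a$. For $h=a/t\in\Ga(K')$, condition \eqref{eq galois} says that $(a-\gamma(a))/t\in R'$, which is false.

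So $H$ is a torus. Let $L'$ split it, and take $h=\lambda(t)$ for a cocharacter $\lambda$ of $H_{L'}$. Then \eqref{eq galois} says that $(\lambda-\gamma\lambda)(t)\in H(R')$, which forces $\lambda=\gamma\lambda$. Hence $H$ is split.
\end{proof}

\subsection{Finite covers and norms}
The stabilizers of $\cX$ need not be linearly reductive, so we do not try to deform line bundles from a residual gerbe. We obtain them instead as norms along a finite flat cover. We use the following special case of \cite[Theorems 1.4, 1.5 and 1.6]{AHHR}.

\begin{theorem}[Alper--Hall--Halpern-Leistner--Rydh]\label{thm AHHR}
Let $\cZ$ be a noetherian algebraic stack with affine diagonal, and let $\cG_z$ be the residual gerbe of a point. Let $k'$ be a field, and let $f_0:\cB\bG^r_{\mathrm m,k'}\to\cG_z$ be representable and syntomic. Then $f_0$ is the restriction to $\cG_z$ of an affine syntomic morphism $[\spec(B)/\Gm^r]\to\cZ$.
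\end{theorem}

In \emph{loc.\ cit.} the group is a nice group scheme, over the good moduli space of the chart, which deforms $\bG^r_{\mathrm m,k'}$. Such a group is of multiplicative type near the marked point. It therefore becomes $\Gm^r$ on a Nisnevich neighborhood of that point \cite[Exp.~X]{SGA3}, which gives the form above.

\begin{lemma}\label{lem finite cover}
Let $X$ be the spectrum of a henselian local ring, and let $x$ be the closed point of $\cX$. Assume that the reduced identity component of its geometric stabilizer is a torus, of rank $r$. Then there is a finite flat morphism $f:\cW\to\cX$ such that $\cW$ has a representable morphism to $\cB\Gm^r$, and $f^{-1}(\cG_x)\cong\cB\bG^r_{\mathrm m,k'}$ for some field $k'$.
\end{lemma}
\begin{proof}
The closed substack $\cG_x$ is a gerbe of finite type over a field $\kappa$. Choose a finite extension $k'/\kappa$, a point $\xi\in\cG_x(k')$, and a split torus $T\subseteq G:=\Aut(\xi)$ of rank $r$. The scheme $G/T$ is finite. It is a local complete intersection, because $G$ is one and $G\to G/T$ is smooth. Hence
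\[\cB T\longrightarrow\cB G=\cG_x\times_\kappa k'\longrightarrow\cG_x\]
is finite and syntomic. Extend it by Theorem \ref{thm AHHR}, and let $\cW_1\to\cX$ be the quasi-finite locus of the extension. It contains the unique point $w$ over $x$.

By Zariski's main theorem \cite[16.5]{LMB}, $\cW_1$ is open in a stack $\cW_2$ which is finite over $\cX$. The point $w$ is closed in $\cW_2$, as it lies over $x$. By (A2) the adequate moduli space of $\cW_2$ is finite over $X$, so it is a disjoint union of local schemes. Therefore the connected component $\cW$ of $\cW_2$ containing $w$ has $w$ as its only closed point. It follows that $\cW\subseteq\cW_1$, so $\cW\to\cX$ is both finite and flat.
\end{proof}

The last paragraph is the usual argument from proofs of Luna's fundamental lemma.

\begin{prop}\label{prop local presentation}
Assume condition \textup{(3)} of Theorem \ref{thm local}. Then every $p\in X$ has a Nisnevich neighborhood over which $\cX$ is a torus quotient.
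\end{prop}
\begin{proof}
It is enough to find generating line bundles over the henselization of $X$ at $p$. Indeed, these spread out to a Nisnevich neighborhood $(X',p')$. The locus where they are not generating has closed image in $X'$, and this image misses $p'$. So we assume that $X$ is henselian local. It then suffices to find line bundles which are generating at the closed point $x$.

Take $f:\cW\to\cX$ as in Lemma \ref{lem finite cover}, and let $d\ge1$ be its degree. Let $\cM_1,\dots,\cM_r$ be the line bundles given by $\cW\to\cB\Gm^r$, and consider their norms
\[\cL_i:=\det(f_*\cM_i)\otimes\det(f_*\cO_\cW)^{-1}.\]
We will compute their weights at a suitable representative of $x$.

\underline{A representative with connected fiber.} By \cite[Proposition 3.5.9]{Kre}, a stack of finite type over a field with affine stabilizers is stratified by quotient stacks. So $\cG_x\cong[Z/\GL_m]$ for an algebraic space $Z$. The space $Z':=Z\times_\cX\cW$ is a $\GL_m$-torsor over $\cB\bG^r_{\mathrm m,k'}$. It receives a surjection from $\GL_{m,k'}$, so it is irreducible. As $Z'\to Z$ is finite, flat and surjective, $Z$ is irreducible and exactly one point of $Z'$ lies over its generic point. Let $L$ be the perfect closure of the residue field at the generic point of $Z$, and let $\eta\in\cX(L)$ be the induced representative of $x$. Then $\cW\times_{\cX,\eta}\spec(L)=\spec(C)$, where $C$ is a \emph{local} $L$-algebra of dimension $d$.

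\underline{The weights.} By assumption $S:=\Aut(\eta)^0_\red$ is a split torus. It acts on $C$, and the pullback $M_i$ of $\cM_i$ is an $S$-equivariant free $C$-module of rank one. Since $C$ is local and $M_i$ is spanned by eigenvectors, some eigenvector generates $M_i$; let $\chi_i$ be its character. Then $M_i\cong C\otimes\chi_i$ as a representation of $S$. Hence $S$ acts on $\eta^*\cL_i$ by $\chi_i^d$.

Being smooth and connected, $S_{\overline L}$ fixes every $\overline L$-point $z$ of $\spec(C)$. So it embeds in the stabilizer of $z$ in $\cW$, and it acts on the fiber of $\cM_i$ at $z$ by $\chi_i$. As $\cW\to\cB\Gm^r$ is representable, $(\chi_1,\dots,\chi_r):S\to\Gm^r$ is injective. Thus $(\chi_1^d,\dots,\chi_r^d)$ has finite kernel, and the $\cL_i$ are generating at $x$.
\end{proof}

\begin{remark}
In positive characteristic one cannot require the stack $\cY$ to be DM. For example, $\cB\alpha_p$ is effective, and $\alpha_p$ acts trivially on all its line bundles.
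\end{remark}

\section{When an effective stack is not a torus quotient}\label{sec examples}

In this section we construct two counterexamples to the global statement. Let $k$ be a field of characteristic different from 2, and let $Z=\spec(A)$, where
\[A:=k[u^{\pm1},s_1,t_1,s_2,t_2]/(s_1t_1-s_2t_2-u^3+u).\]
Since $u^3-u$ has simple roots, $Z$ is smooth. Let $(a_1,a_2)\in\Gm^2$ fix $u$ and send $(s_i,t_i)$ to $(a_is_i,a_i^{-1}t_i)$. Let $\tau$ be the involution which exchanges the indices $1$ and $2$ and sends $u$ to $-u$. This defines an action of the linearly reductive group $G_1:=\Gm^2\rtimes\langle\tau\rangle$. Let $\lambda(a):=(a,a^{-1})$, and let $G_2:=\lambda(\Gm)\rtimes\langle\tau\rangle\subseteq G_1$. We obtain smooth stacks with affine diagonal, and good moduli spaces
\[\pi_i:\cX_i:=[Z/G_i]\longrightarrow X_i:=\spec(A^{G_i}),\qquad i=1,2.\]

\begin{theorem}\label{thm examples}
The morphisms $\pi_1$ and $\pi_2$ are effective, but neither $\cX_1$ nor $\cX_2$ has generating line bundles. Moreover, $X_1\cong\Gm\times\bA^1$.
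\end{theorem}
\begin{proof}
Put $v=u^2$ and $y=s_1t_1+s_2t_2$. Then $A^{\Gm^2}=k[u^{\pm1},y]$ and $A^{G_1}=k[v^{\pm1},y]$. So $X':=\spec(k[u^{\pm1},y])$ is an \'etale double cover of $X_1\cong\Gm\times\bA^1$, and $\cX_1\times_{X_1}X'=[Z/\Gm^2]$ is a torus quotient.

\underline{Effectivity.} In $A$ we have
\[4s_1t_1s_2t_2=y^2-v(v-1)^2.\]
Let $D\subseteq X_1$ be the nodal curve where this function vanishes. Over $X_1\smallsetminus D$ the stack $\cX_1$ has trivial stabilizers. In the residue field of any point of $D$ the function $v$ is a square, because either $v=1$ or $v=(y/(v-1))^2$. So $X'$ is a Nisnevich neighborhood of every point of $D$, and $\pi_1$ is effective by Proposition \ref{prop local implies effective}. The morphism $\cX_2\to\cX_1$ is representable, so generating line bundles pull back to generating line bundles. Pulling back the same neighborhoods along $X_2\to X_1$ shows that $\pi_2$ is effective.

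\underline{Line bundles.} For the same reason, it suffices to show that $\cX_2$ has no generating line bundles. The rings $A$ and $A/(s_1)$ are domains, and $A[s_1^{-1}]=k[u^{\pm1},s_1^{\pm1},s_2,t_2]$. By Nagata's criterion $A$ is factorial. So a $G_2$-equivariant line bundle $\cL$ on $Z$ is trivial as a line bundle. In a trivialization, $\lambda(a)$ acts through a unit of $A[a^{\pm1}]$ which equals $1$ at $a=1$. Such a unit is $a^m$ for some integer $m$.

Let $z_\pm\in Z$ be the points with $u=\pm1$ and $s_i=t_i=0$. Both are fixed by $\lambda$, which has weight $m$ on the fiber of $\cL$ at each of them. But $\tau$ exchanges $z_+$ and $z_-$, and conjugates $\lambda$ to $\lambda^{-1}$. Hence $m=-m$. So the subgroup $\lambda(\Gm)$ of the stabilizer of $z_+$ acts trivially on every line bundle on $\cX_2$.
\end{proof}

The stacks $\cX_1\times\bA^{d-2}$ prove the first part of Theorem \ref{thm counter}.

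\begin{remark}\label{rem gap}
The inductive step of \cite{DLI} uses \cite[Lemma 5.7]{DLI}. That lemma completes generating line bundles on an open substack $\cU$ to generating line bundles on $\cX$, by adding line bundles which are trivial on $\cU$. This is not always possible. Take $[\bA^4/\Gm]$ with weights $(1,1,-1,-1)$, localize its good moduli space at the vertex, and let $\cU$ be the preimage of the punctured spectrum. Then $\cU$ is a scheme, so $\cO_\cU$ is generating. But the complement of $\cU$ has codimension two, so a line bundle which is trivial on $\cU$ is trivial.
\end{remark}

\section{From the local to the global presentation}\label{sec global}

In this section we determine when the presentations of Theorem \ref{thm local} can be replaced by a global one. We first describe the possible weights of line bundles by means of DVRs, and then compute the obstruction to realizing them.

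\subsection{Weight systems}
Assume that $\pi$ is effective. For a geometric point $\xi$ of $\cX$, let $N_\xi$ be the space of rational cocharacters of the torus $\Aut(\xi)^0_\red$. A line bundle $\cL$ has a weight $\wt(\cL)_\xi\in N_\xi^\vee$. Line bundles are generating at $\xi$ if and only if their weights span $N_\xi^\vee$.

By Theorem \ref{thm local}, each fiber of $\pi$ has generating line bundles. Their weights embed the spaces $N_\xi$ in $\bQ^n$, compatibly with field extensions and with all isomorphisms of points. So, up to canonical isomorphism, $N_\xi$ depends only on the point $x\in|\cX|$ underlying $\xi$. We denote it by $N_x$. It is unchanged by base change on $X$.

\begin{lemma}\label{lem specialization}
Let $R$ be a DVR, and let $\xi\in\cX(R)$ send the generic point to $x$ and the closed point to $y$. After an extension of $R$, every cocharacter of the geometric generic stabilizer extends uniquely to a homomorphism $\bG_{\mathrm m,R}\to\Aut(\xi)$. Restriction to the closed point gives an injective linear map $\spe_\xi:N_x\to N_y$, and $\wt(\cL)_x=\wt(\cL)_y\circ\spe_\xi$ for every line bundle $\cL$.
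\end{lemma}
\begin{proof}
After extending $R$, we can assume that the generic torus is defined and split over the fraction field $K$. We can also assume that $\spec(R)\to X$ lifts to an \'etale neighborhood over which there are $n$ generating line bundles. By Lemma \ref{lem generating}, these give a finite homomorphism $\Aut(\xi)\to\bG^n_{\mathrm m,R}$. If $\lambda$ is a cocharacter over $K$, its image in $\bG^n_{\mathrm m,K}$ extends over $R$. As $\bG_{\mathrm m,R}$ is normal, $\lambda$ extends as well. By density, the extension is unique and is a homomorphism. In particular the construction is unaffected by a further extension of $R$.

The weight of $\bG_{\mathrm m,R}$ on an invertible $R$-module is the same at both points, which gives the formula. Applied to the generating line bundles, it identifies $\spe_\xi$ with an inclusion of subspaces of $\bQ^n$.
\end{proof}

Since $\cX$ is noetherian, every specialization in $|\cX|$ is realized by some $\xi$.

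\begin{defn}\label{def weights}
We say that $\pi$ has \emph{no monodromy} if $\spe_\xi$ depends only on $x$ and $y$. A \emph{weight system} on $\cX$ is a family $w=(w_x\in N_x^\vee)_{x\in|\cX|}$ such that $w_x=w_y\circ\spe_\xi$ for every $\xi$ as above. We denote by $\Wt(\cX)$ the vector space of weight systems.
\end{defn}

Weight systems are a variant of the linear functions on graded points used in \cite{HL}. They pull back under base change on $X$. Moreover, $U\mapsto\Wt(\cX_U)$ is a sheaf on the \'etale site of $X$, because DVRs lift along \'etale covers after an extension.

\begin{lemma}\label{lem open}
If $w\in\Wt(\cX)$ vanishes at the closed point of the fiber over $p\in X$, then it vanishes on $\cX_U$ for some open neighborhood $U$ of $p$.
\end{lemma}
\begin{proof}
By (A1), it is enough to show that $V:=\{x: w_x=0\}$ is open. It is stable under generization. So if an irreducible closed subset $C$ meets $V$, its generic point $x$ lies in $V$. For $y$ in a dense open subset of $C$, the stabilizers of $x$ and $y$ have the same dimension. Then the maps $\spe_\xi:N_x\to N_y$ are bijective, so $y\in V$. As $|\cX|$ is noetherian, it follows that $V$ is open.
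\end{proof}

\subsection{The obstruction}
The following criterion makes no assumption on the singularities of $\cX$.

\begin{theorem}\label{thm obstruction}
If $\pi$ is effective, there is an exact sequence
\[0\to\Pic(X)_\bQ\to\Pic(\cX)_\bQ\xrightarrow{\wt}\Wt(\cX)\xrightarrow{\ \delta\ }\oH^2(X,\Gm)_\bQ\to\oH^2(\cX,\Gm)_\bQ,\]
compatible with restriction to open subspaces of $X$. The stack $\cX$ is a torus quotient if and only if $\pi$ is effective and $\ker(\delta)\to N_x^\vee$ is surjective for every closed point $x$.
\end{theorem}
\begin{proof}
We have $\pi_*\Gm=\Gm$, and taking global sections on $X$ commutes with $\otimes\,\bQ$. So the sequence follows from the Leray spectral sequence, once we show that $\wt$ identifies $R^1\pi_*\Gm\otimes\bQ$ with the sheaf $U\mapsto\Wt(\cX_U)$. This is \'etale local, so we can assume that $X$ is affine and that $\cX$ is a torus quotient. Let $p\in X$, and let $x$ be the closed point of its fiber.

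\underline{Surjective.} Given $w\in\Wt(\cX)$, choose $\cL\in\Pic(\cX)_\bQ$ with $\wt(\cL)_x=w_x$. By Lemma \ref{lem open}, we have $\wt(\cL)=w$ over a Zariski neighborhood of $p$.

\underline{Injective.} Let $\cL$ be a line bundle with $\wt(\cL)_x=0$. We show that a power of $\cL$ is trivial near $p$. We can replace $X$ by $\spec(\cO_{X,p})$, so that $\cG_x$ is closed. The stabilizer of $x$ acts on $\cL$ by a character of finite order. So, after passing to a power, $\cL|_{\cG_x}$ has a nowhere vanishing section $s$. Apply the definition of an adequate moduli space to the surjection of algebras
\[\bigoplus_{m\ge0}\cL^{\otimes m}\longrightarrow\bigoplus_{m\ge0}\cL^{\otimes m}|_{\cG_x}.\]
It shows that $s^m$ lifts to a section of $\cL^{\otimes m}$, for some $m>0$. This section does not vanish at the only closed point of $\cX$, so it is a trivialization.

For the last statement, torus quotients are effective by Theorem \ref{thm local}. By exactness, $\ker(\delta)\to N_x^\vee$ is surjective if and only if some line bundles on $\cX$ are generating at $x$. We conclude by openness and quasi-compactness.
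\end{proof}

In particular, suppose that $\oH^2(X,\Gm)$ is torsion, as it is when $X$ is regular. Then the criterion involves only stabilizers and DVRs, however singular $\cX$ is: one asks that $\pi$ be effective and that the maps $\Wt(\cX)\to N_x^\vee$ be surjective.

\subsection{Regular stacks}
We need two lemmas. The first one is well known.

\begin{lemma}\label{lem regular}
Let $\cU$ be a dense open substack of a regular noetherian stack $\cZ$. Then $\Pic(\cZ)\to\Pic(\cU)$ is surjective, and $\oH^2(\cZ,\Gm)\to\oH^2(\cU,\Gm)$ is injective.
\end{lemma}
\begin{proof}
A line bundle on $\cU$ has a coherent extension \cite[15.5]{LMB}, whose double dual is invertible. A $\Gm$-gerbe is trivial if and only if it carries a line bundle of weight one. So the second claim follows from the first, applied to the gerbe.
\end{proof}

\begin{lemma}\label{lem no monodromy}
Assume that $\pi$ is effective and has no monodromy. Let $x$ be the closed point of the fiber over $p\in X$, and let $\chi\in N_x^\vee$. Then there are an open neighborhood $U$ of $p$ and $w\in\Wt(\cX_U)$ with $w_x=\chi$.
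\end{lemma}
\begin{proof}
By Theorem \ref{thm local}, there are a Nisnevich neighborhood $(X',p')$ and $w'\in\Wt(\cX_{X'})$ with $w'_{x'}=\chi$, where $x'$ is the closed point of the fiber over $p'$. Put $X''=X'\times_XX'$. By Lemma \ref{lem open}, the set $C\subseteq X''$ of points over which the two pullbacks of $w'$ differ is closed.

Let $q\in X''$ be a point whose two projections both specialize to $p'$. We claim that $q\notin C$. Take a point of $\cX_{X''}$ over $q$, with projections $z_1,z_2\in|\cX_{X'}|$ and image $z\in|\cX|$. By (A1) each $z_i$ specializes to $x'$, say along $\xi_i$, so $w'_{z_i}=\chi\circ\spe_{\xi_i}$. The images of $\xi_1$ and $\xi_2$ in $\cX$ both specialize $z$ to $x$. As $\pi$ has no monodromy, $w'_{z_1}=w'_{z_2}$ in $N_z^\vee$, as claimed.

So each of the finitely many generic points of $C$ has a projection whose closure misses $p'$. After removing these closures from $X'$, the set $C$ is empty. Then $w'$ descends to the image $U$ of $X'$.
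\end{proof}

\begin{theorem}\label{thm regular}
A regular stack $\cX$ is a torus quotient if and only if conditions \textup{(i)}, \textup{(ii)} and \textup{(iii)} of Theorem \ref{thm global} hold.
\end{theorem}
\begin{proof}
We can assume that $\cX$ is connected. Then $\cX$ is irreducible, and $X$ is integral.

Assume that $\cX$ is a torus quotient. Then (i) holds by Theorem \ref{thm local}. Generating line bundles embed all the $N_x$ in $\bQ^n$ and turn every $\spe_\xi$ into an inclusion, which gives (ii). Let $\alpha\in\oH^2(U,\Gm)$. The Brauer group of the function field of $X$ is torsion, so a multiple of $\alpha$ vanishes on a dense open subspace. By Lemma \ref{lem regular}, the class $\pi^*\alpha$ is torsion. By Theorem \ref{thm obstruction} we have $\alpha=\delta(w)$ in $\oH^2(U,\Gm)_\bQ$, for some $w\in\Wt(\cX_U)$. As in the proof of that theorem, $w$ is Zariski locally in the image of $\wt$. So $\alpha$ is Zariski locally torsion.

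Conversely, assume (i)--(iii). Let $x$ be a closed point, let $\chi\in N_x^\vee$, and take $U$ and $w$ as in Lemma \ref{lem no monodromy}. By (iii), we can shrink $U$ around $\pi(x)$ so that $\delta(w)=0$. Then $w$ is the weight of an element of $\Pic(\cX_U)_\bQ$, which extends to $\cX$ by Lemma \ref{lem regular}. So $\Pic(\cX)_\bQ\to N_x^\vee$ is surjective, and Theorem \ref{thm obstruction} applies.
\end{proof}

\begin{cor}\label{cor curves}
If $\cX$ is regular, $\pi$ is effective and $\dim X\le1$, then $\cX$ is a torus quotient.
\end{cor}
\begin{proof}
The space $X$ is normal, hence regular, so (iii) holds by Lemma \ref{lem regular}. To check (ii), let $x$ specialize to $y$. Choose a connected Nisnevich neighborhood $(X',p')$ of $p:=\pi(y)$ with generating line bundles $\cL_i$, and let $y'$ be the point over $y$ and $p'$. After an extension, any $\xi$ specializing $x$ to $y$ lifts to $\cX_{X'}$, with closed point $y'$ and some generic point $x'$. The equations $\wt(\cL_i)_{y'}\circ\spe_\xi=\wt(\cL_i)_{x'}$ determine $\spe_\xi$. So it suffices to show that $\wt(\cL_i)_{x'}$ does not depend on $\xi$.

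If $\pi(x)=p$, then $x'$ is the unique point over $x$ and $p'$. Otherwise, $x'$ lies over the generic point $q'$ of $X'$; let $q\in X$ be the image of $q'$. Since $\cX_{\kappa(q)}$ is a torus quotient, there is $\cM_i\in\Pic(\cX_{\kappa(q)})_\bQ$ whose pullback has the same weight as $\cL_i$ at the closed point of $\cX_{\kappa(q')}$. The two weights then agree on all of $\cX_{\kappa(q')}$, so $\wt(\cL_i)_{x'}=\wt(\cM_i)_x$.
\end{proof}

\begin{remark}\label{rem independent}
Consider the stacks of Section \ref{sec examples}. Since $X_1$ is smooth, $\cX_1$ satisfies (i) and (iii), so it fails (ii). The stack $\cX_2$ has only one point $x$ with $N_x\ne0$, namely the common image of $z_\pm$, and its residual gerbe is $\cB\Gm$. So $\cX_2$ satisfies (i) and (ii), and it fails (iii).

Moreover, a nonzero element of $N_x^\vee$ defines a weight system on $\cX_2$ which spans $N_y^\vee$ for every $y$. Pull it back along any morphism $S\to X_2$ with $S$ regular and noetherian. Good moduli spaces commute with base change, so Theorem \ref{thm obstruction} shows that $\cX_2\times_{X_2}S$ is a torus quotient. Thus the obstruction disappears over every DVR, and over regular schemes of any dimension.
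\end{remark}

\subsection{Quotients by the general linear group}\label{ssec GLn}
A smooth DM stack with trivial generic stabilizer is a quotient stack, because its stabilizers act faithfully on jets \cite[Theorem 2.18]{EHKV}. We follow the same idea, using effectivity to resolve the cotangent complex by vector bundles.

\begin{proof}[Proof of Theorem \ref{thm GLn}]
We can assume that $\cX$ is connected. Its cotangent complex $\bL$ is perfect, of amplitude $[0,1]$. Put $\cF:=\cH^1(\bL)$. Nisnevich locally on $X$ there is a DM morphism to $\cB\Gm^r$. It induces a map $\cO^{\oplus r}[-1]\to\bL$ which is surjective on $\cH^1$. Hence $\pi^*\pi_*\cF\to\cF$ is surjective.

Let $U\subseteq X$ be a nonempty affine open subscheme. Then $\cF|_{\cX_U}$ is generated by finitely many global sections. They lift to $\oH^1(\cX_U,\bL)$, as quasi-coherent sheaves on $\cX_U$ have no higher cohomology. Since $X$ is separated, $\cX_U\to\cX$ is affine. As $\cX$ is smooth, the complement of $\cX_U$ is therefore the support of an effective Cartier divisor $D$, and
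\[\oH^1(\cX_U,\bL)=\varinjlim_m\oH^1(\cX,\bL(mD)).\]
So our sections extend to morphisms $\cO(-mD)[-1]\to\bL$. Summing over a finite affine cover of $X$, we get a vector bundle $\cV$ and a morphism $\cV[-1]\to\bL$ which is surjective on $\cH^1$. Its cone $\cE$ has amplitude $[0,1]$ and $\cH^1(\cE)=0$, so it is a vector bundle. At every point $x$ we have an equivariant inclusion $\oH^0(x^*\bL)\subseteq x^*\cE$.

The generic fiber of $\pi$ is a torus quotient. By spreading out and Lemma \ref{lem regular}, there are line bundles $\cL_i$ on $\cX$ which are generating on a dense open substack. We claim that all stabilizers act on $\cE\oplus\bigoplus_i\cL_i$ with finite kernel. It suffices to check this at a closed point $x$, over the algebraic closure of the ground field. Let $S\subseteq\Aut(x)$ be the identity component of the kernel; it is a torus.

By \cite[Theorem 1.1]{Luna}, there is an affine \'etale morphism $[\spec(B)/\Aut(x)]\to\cX$ sending a fixed point $b$ to $x$ and preserving its stabilizer. The cotangent space of $\spec(B)$ at $b$ is $\oH^0(x^*\bL)$, so $S$ acts trivially on it. Hence $S$ acts trivially on the connected component of $b$ in the smooth scheme $\spec(B)$. As weights are locally constant, it also acts trivially on the $\cL_i$ over this component. But this component meets the locus where the $\cL_i$ are generating, so $S$ is trivial.

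Thus the frame bundle of $\cE\oplus\bigoplus_i\cL_i$ is DM. It is separated by Lemma \ref{lem generating}.
\end{proof}

\section{A topological criterion}\label{sec topological}

In this section all stacks are of finite type over $\bC$ and have affine diagonal. We do not assume that they have a moduli space. Their singular cohomology carries a functorial mixed Hodge structure, obtained by applying \cite{Del} to the nerve of a smooth atlas. As $\oH^2(\cB\Gm,\bQ)=\bQ(-1)$, the quotient
\[\Tr(\cZ):=\oH^2(\cZ,\bQ)/c_1(\Pic(\cZ)_\bQ)\]
is a mixed Hodge structure for every such stack $\cZ$. Case (c) of the next lemma is the argument of \cite[12.1.4]{KM}.

\begin{lemma}\label{lem Tr}
The map $f^*:\Tr(\cZ)\to\Tr(\cZ')$ is injective if $f:\cZ'\to\cZ$ is
\begin{enumerate}
\item[(a)] a vector bundle,
\item[(b)] a dense open embedding, with $\cZ$ smooth, or
\item[(c)] a projective resolution of singularities, and $\cZ$ has rational singularities.
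\end{enumerate}
\end{lemma}
\begin{proof}
In case (a), the morphism $f$ has a section. In case (b), line bundles extend by Lemma \ref{lem regular}. By purity, the kernel of $f^*$ on $\oH^2$ is spanned by the Chern classes of the divisorial components of the complement. These two facts give the claim.

In case (c), let $g:V'\to V$ be the analytification of the base change of $f$ to an affine atlas of $\cZ$. We have $g_*\cO=\cO$ and $R^1g_*\cO=0$. The exponential sequence then shows that $R^1g_*\bZ=0$ and that $R^1g_*\cO^*\to R^2g_*\bZ$ is injective. By the Leray spectral sequence, $f^*$ is injective on $\oH^2(-,\bQ)$.

Suppose that $f^*\alpha=c_1(\cL)$. Then the class of $\cL$ in $R^2g_*\bZ$ is torsion in each stalk. This sheaf is algebraically constructible, so a single integer $m>0$ kills the class. Hence $\cL^{\otimes m}$ is trivial analytically locally on $V$. By GAGA, $\cM:=f_*\cL^{\otimes m}$ is a line bundle and $f^*\cM\cong\cL^{\otimes m}$. So $m\alpha=c_1(\cM)$.
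\end{proof}

\begin{prop}\label{prop hodge}
Assume that $\cX$ has rational singularities. Let $S$ be a torus, and let $\cB S\to\cX$ be a morphism. Then $\Pic(\cX)_\bQ$ and $\oH^2(\cX,\bQ)$ have the same image in $\oH^2(\cB S,\bQ)$.
\end{prop}
\begin{proof}
We can assume that $\cX$ is connected. Resolution of singularities is functorial for smooth morphisms \cite[Theorem 3.36]{Kol}, so $\cX$ has a projective resolution. By \cite[Proposition 3.5.9]{Kre}, the resolution has a dense open substack $[Z/\GL_m]$, with $Z$ a smooth algebraic space. The torsor $Z$ is open and dense in a vector bundle over $[Z/\GL_m]$. Let $U\subseteq Z$ be a dense affine open subscheme. By Lemma \ref{lem Tr}, the map $\Tr(\cX)\to\Tr(U)$ is injective.

Let $\overline U$ be a smooth projective compactification of $U$. The weights of $\oH^2(U,\bQ)$ are at least 2, and its part of weight 2 is the image of $\oH^2(\overline U,\bQ)$ \cite{Del}. So $\operatorname{Gr}^W_2\Tr(U)$ is a quotient of $\Tr(\overline U)$. The Hodge structure $\oH^2(\overline U,\bQ)$ is semisimple. By the Lefschetz $(1,1)$ theorem, all its summands $\bQ(-1)$ are spanned by Chern classes. Hence $\bQ(-1)$ is not a subquotient of $\Tr(\overline U)$, nor of $\Tr(U)$, nor of $\Tr(\cX)$.

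The quotient of the two images in the statement is a quotient of $\Tr(\cX)$. It is also a subquotient of $\oH^2(\cB S,\bQ)\cong\bQ(-1)^{\dim S}$. So it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm top}]
The stack $\cX$ is the quotient of a DM stack by a torus if and only if it has generating line bundles. By openness and quasi-compactness, this holds if and only if for every $x\in\cX(\bC)$ some line bundles on $\cX$ are generating at $x$. The latter means that $S:=\Aut(x)^0$ is a torus, and that $\Pic(\cX)_\bQ$ surjects onto the space of rational characters of $S$. This space is $\oH^2(\cB S,\bQ)$, so we conclude by Proposition \ref{prop hodge}.
\end{proof}

If $\cX$ has a separated good moduli space, the DM stack in Theorem \ref{thm top} is separated, by Lemma \ref{lem generating}. We end with a version of Mumford's example, which shows that rational singularities cannot be replaced by normal ones.

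\begin{example}\label{ex elliptic}
Let $Y\subseteq\mathbb P^3$ be a general quartic surface with a triple point $p$. This is its only singularity. It is resolved by one blow-up, whose exceptional curve $E$ is a smooth plane cubic. The surface $Y$ is rational, so $\Cl(Y)$ is finitely generated. On the other hand, $\Cl(\cO^h_{Y,p})$ surjects onto $\Pic(E)/\bZ\,\cO_E(1)$, which has infinite rank. The cokernel of $\Cl(Y)\to\Cl(\cO^h_{Y,p})$ embeds in $\oH^2(Y,\Gm)$ \cite[Section 1]{Gro}, so this group has infinite rank too.

As $\oH^3(Y,\bZ)$ is finitely generated, there is a class $\alpha\in\oH^2(Y,\Gm)$ of infinite order whose topological class in $\oH^3(Y,\bZ)$ vanishes. The corresponding gerbe is topologically trivial, so it satisfies the conditions on stabilizers and cohomology in Theorem \ref{thm top}. It has no generating line bundles, since a line bundle of weight $m\ne0$ would give $m\alpha=0$.
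\end{example}

\end{document}
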